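\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\pt{\otimes^{\gamma}}
\newcommand\cB{\mathcal{B}}
\newcommand\one{\mathbf{1}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem*{thmA}{Theorem \ref{thm:group}}
\newtheorem*{thmB}{Theorem \ref{thm:main}}

\title[Projective tensor products of Fourier algebras]{Projective tensor products of Fourier algebras need not be semisimple}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Banach projective tensor product $A(G)\pt A(H)$ of two Fourier algebras is semisimple exactly when its natural map into $A(G\times H)$ is injective. This is the case whenever one of the factors has the approximation property. For $C^*$-algebras, Haagerup proved the corresponding injectivity without any such hypothesis. We show that for Fourier algebras it can fail: there is a finitely presented group $G$ such that $A(G)\pt A(G)$ is not semisimple. More generally, for all $p,q\in[1,2)$, the natural map from the projective to the injective tensor product of $L^p(L(G))$ and $L^q(L(G))$ has a nonzero kernel. For $p=q$, this range of exponents is optimal.
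\end{abstract}

\maketitle

\section{Introduction}
For Banach spaces $E$ and $F$, let $E\pt F$ be their completed projective tensor product, and put
\[
 N(E,F)=\{\omega\in E\pt F \mid (\varphi\otimes\psi)(\omega)=0 \text{ for all } \varphi\in E^*,\ \psi\in F^*\}.
\]
This is the kernel of the natural map into the injective tensor product. Grothendieck \cite{Gro} showed that $E$ has the approximation property (AP) if and only if $N(E,E^*)=0$, and that in this case $N(E,F)=0$ for every $F$. If $A$ and $B$ are semisimple commutative Banach algebras, then $N(A,B)$ is the Jacobson radical of $A\pt B$, by the work of Tomiyama \cite{Tom}. For general algebras it can be nonzero, since every Banach space is complemented in a uniform algebra \cite{Mil}.

We study this radical for the Fourier algebras of locally compact groups $G$ and $H$ \cite{Eym}. There it is the kernel of the natural homomorphism
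\begin{equation}\label{eq:map}
 A(G)\pt A(H)\longrightarrow A(G\times H).
\end{equation}
Losert \cite{Los} proved that \eqref{eq:map} is an isomorphism if and only if one of the groups has an abelian subgroup of finite index. Effros and Ruan \cite{ER} proved that it is always an isomorphism if $\pt$ is replaced by the operator space projective tensor product. Neither result says whether \eqref{eq:map} is always injective. Injectivity is what allows one to treat $A(G)\pt A(G)$ as an algebra of functions on $G\times G$, as is done in the study of weak amenability of Fourier algebras of compact groups \cite{Joh}, \cite{FSS}. It holds if $A(G)$ has the AP, for example if $G$ is amenable or connected \cite{Con}, or discrete and weakly amenable \cite{CH}. To our knowledge, the general case has remained open.

Several spaces attached to operator algebras are known to fail the AP. Szankowski \cite{Sza} proved this for $\mathcal{B}(\ell^2)$, and hence for its dual. Recently, Huang and Xu \cite{HX} obtained noncommutative $L^p$-spaces without the AP for every $p\in(1,\infty)\setminus\{2\}$, and de Laat \cite{dL26} proved that the reduced $C^*$-algebra of $\mathrm{SL}(3,\mathbb{Z})$ fails the AP. These theorems give nonzero elements of $N(E,E^*)$, and they do not decide whether $N(E,E)$ vanishes. Indeed, Haagerup \cite{Haa85} deduced from the noncommutative Grothendieck inequality that $N(A,B)=0$ for all $C^*$-algebras $A$ and $B$.

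We show that Haagerup's theorem has no counterpart for preduals of von Neumann algebras, and that \eqref{eq:map} need not be injective. Below, $L(\Gamma)$ is the von Neumann algebra of a discrete group $\Gamma$, so that $L^1(L(\Gamma))=A(\Gamma)$.

\begin{thmA}
Let $p,q\in[1,2)$. There is a finitely generated group $\Gamma$ such that $N(L^p(L(\Gamma)),L^q(L(\Gamma)))\neq0$.
\end{thmA}

\begin{thmB}
There is a finitely presented group $G$ such that $A(G)\pt A(G)$ is not semisimple. In fact, this algebra contains a nonzero element whose product with every element is zero.
\end{thmB}

We also show that the projective tensor square of the Fourier--Stieltjes algebra of the free group on two generators is not semisimple.

The element of the radical is an absolutely convergent series of diagonal tensors, each supported in a finite subgroup, whose coefficients telescope. Telescoping series of this kind go back to Enflo \cite{Enf}. They are combined with harmonic analysis on compact subgroups in \cite{LdS} and \cite{dL13}, and with projective norm estimates for diagonal tensors on abelian subgroups in \cite{dL26}. For the AP, the trace shows that the limit tensor is nonzero. On $A(\Gamma)\pt A(\Gamma)$ no trace is available, and the main task is to construct a bounded bilinear form that replaces it. We build $\Gamma$ from finite groups in such a way that the boundedness of this form can be tested on each finite group separately. The norm estimates behind this are modelled on the inequalities of Haagerup \cite{Haa79}, Voiculescu \cite{Voi}, and Junge, Parcet and Xu \cite{JPX} for free groups and free products.

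Section \ref{sec:prelim} collects the facts that we need on tensor products, finite Fourier analysis and complexes of groups. The groups are constructed in Section \ref{sec:group}, which contains the proof of Theorem \ref{thm:group}. Theorem \ref{thm:main} and the other consequences are derived in Section \ref{sec:general}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Projective tensor products}
The dual of $E\pt F$ is the space of bounded bilinear forms on $E\times F$. The following facts are standard.

\begin{lem}\label{lem:tensor}
Let $E$ and $F$ be Banach spaces.
\begin{enumerate}
\item Suppose that $\Phi\subset E^*$ and $\Psi\subset F^*$ separate points. If $\omega\in E\pt F$ satisfies $(\varphi\otimes\psi)(\omega)=0$ for all $\varphi\in\Phi$ and $\psi\in\Psi$, then $\omega\in N(E,F)$.
\item If $E_0\subset E$ and $F_0\subset F$ are complemented and $N(E_0,F_0)\neq0$, then $N(E,F)\neq0$.
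\item If every bounded operator $E\to F^*$ factors through a Hilbert space, then $N(E,F)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) For $\varphi\in\Phi$, the vector $(\varphi\otimes\mathrm{id})(\omega)$ is annihilated by $\Psi$, so it is zero. Hence, for every $\psi\in F^*$, the vector $(\mathrm{id}\otimes\psi)(\omega)$ is annihilated by $\Phi$, so it is zero as well.

(2) The natural map $E_0\pt F_0\to E\pt F$ has a left inverse, and it maps $N(E_0,F_0)$ into $N(E,F)$.

(3) Every bounded functional on $E\pt F$ factors through $T\otimes\mathrm{id}$ for some bounded operator $T$ from $E$ to a Hilbert space $\mathcal{H}$. The map $T\otimes\mathrm{id}$ sends $N(E,F)$ into $N(\mathcal{H},F)$, which is zero because $\mathcal{H}$ has the AP.
\end{proof}

\subsection{Noncommutative $L^p$-spaces of discrete groups}\label{sec:lp}
Let $\Gamma$ be a discrete group with left regular representation $\lambda$, and let $\tau$ be the canonical trace on $L(\Gamma)$. We identify $u\in L^p(L(\Gamma))$ with the function $g\mapsto\tau(u\lambda(g)^*)$, which determines it. Thus $\lambda(g)$ corresponds to the point mass $\delta_g$, and $L^1(L(\Gamma))=A(\Gamma)$ isometrically. All products of functions below are pointwise products.

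We write $\|u\|_p$ for the norm of $L^p(L(\Gamma))$, and $\|u\|_{\ell^p}$ for the norm of $\ell^p(\Gamma)$. In particular, $\|u\|_\infty$ is an operator norm. The norm $\|u\|_p$ increases with $p$, and we have $\|u\|_2=\|u\|_{\ell^2}$ and $|u(g)|\leq\|u\|_1$. For $p<\infty$, the finitely supported functions are dense in $L^p(L(\Gamma))$. If $p'$ is the conjugate exponent of $p$ and $y$ is finitely supported, then
\begin{equation}\label{eq:holder}
 \Big|\sum_{g\in\Gamma}u(g)y(g)\Big|\leq\|u\|_p\|y\|_{p'}.
\end{equation}
For a subgroup $H$ of $\Gamma$, extension by zero embeds $L^p(L(H))$ isometrically in $L^p(L(\Gamma))$, and restriction to $H$ is a contractive projection onto it. See \cite{PX} for background.

\subsection{Finite groups of exponent two}
Let $H$ be a finite group in which every element has order at most two. For a function $u$ on $H$, put $\hat u(\chi)=\sum_h u(h)\chi(h)$. Then $\|u\|_p$ is the $L^p$-norm of $\hat u$ for the uniform probability measure on the dual group $\hat H$. The norms $\|\cdot\|_p$ and $\|\cdot\|_{p'}$ are dual to each other for the pairing in \eqref{eq:holder}. For $p\leq2$, the Hausdorff--Young inequality reads $\|u\|_{p'}\leq\|u\|_{\ell^p}$.

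\begin{lem}\label{lem:diagonal}
The norm of $\sum_{h\in H\setminus\{1\}}\delta_h\otimes\delta_h$ in $L^p(L(H))\pt L^q(L(H))$ is at most $2|H|^{2-\frac1p-\frac1q}$.
\end{lem}
\begin{proof}
We have $\sum_{h\in H}\delta_h\otimes\delta_h=|H|^{-1}\sum_{\chi\in\hat H}\chi\otimes\chi$ and $\|\chi\|_p=|H|^{1-\frac1p}$. The tensor $\delta_1\otimes\delta_1$ has norm one.
\end{proof}

\begin{lem}\label{lem:gauss}
Let $k\geq2$, and let $H$ be the additive group of the field with $4^k$ elements. Let $f$ be the function on $H$ that equals $1$ on the $\frac13(4^k-1)$ nonzero cubes, $-\frac12$ on the other nonzero elements, and $0$ at zero. Then:
\begin{enumerate}
\item $\sum_h f(h)=0$;
\item $\|fu\|_{p'}\leq|H|^{\frac1p-\frac12}\|u\|_p$ for all $p\in[1,2]$ and all functions $u$ on $H$;
\item the nonzero cubes generate the group $H$.
\end{enumerate}
\end{lem}
\begin{proof}
The function $f$ is the real part of a multiplicative character of order three, which gives (1). For a nontrivial $\chi\in\hat H$, the number $\hat f(\chi)$ is the average of two Gauss sums, each of modulus $|H|^{1/2}$ \cite[Theorem 5.11]{LN}. Hence $\|f\|_\infty\leq|H|^{1/2}$. Since $\widehat{fu}=\hat f*\hat u$, this gives (2) for $p=1$. The case $p=2$ is clear, and the other cases follow by interpolation.

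If (3) failed, some nontrivial $\chi$ would equal $1$ on all cubes. On the nonzero elements, $f+\frac12$ is $\frac32$ times the indicator function of the cubes, and the sum of $\chi$ is $-1$. Thus $\hat f(\chi)=\frac12(|H|-1)+\frac12=\frac12|H|>|H|^{1/2}$, a contradiction.
\end{proof}

\subsection{Block systems and their groups}
The incidence graph of a family $\cB$ of subsets of a set $S$ is the bipartite graph $I$ on $S\sqcup\cB$ in which $s$ is joined to $c$ if $s\in c$.

\begin{dfn}
A \emph{block system} of degree at most $\Delta$ consists of a countable set $S$ of points, a family $\cB$ of finite subsets of $S$ called blocks, each with at least three points, and for every block $c$ a group structure of exponent two on $H_c=c\sqcup\{1\}$ with identity $1$. We require that:
\begin{enumerate}
\item every point lies in at least one and at most $\Delta$ blocks;
\item the incidence graph $I$ has no cycle of length less than $12$.
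\end{enumerate}
The \emph{group of the system} is
\[
 \Gamma=\langle S\mid s^2=1 \text{ for } s\in S,\ \ st=r \text{ whenever this holds in some } H_c\rangle.
\]
\end{dfn}

By (2), two distinct blocks have at most one common point.

We use the developability theorem for simple complexes of groups \cite[Theorem II.12.28]{BH}. Consider such a complex over a poset whose geometric realization is simply connected and is piecewise Euclidean with finitely many shapes. The theorem says that if the local developments are nonpositively curved, then the local groups embed in their direct limit, and the associated development is a CAT(0) space. In dimension two, the curvature condition means that every cycle in every vertex link has length at least $2\pi$ \cite[Chapter II.5]{BH}.

\begin{lem}\label{lem:cat}
Let $\Gamma$ be the group of a block system. The natural map $S\sqcup\{1\}\to\Gamma$ is injective. Let $\Sigma$ be the complex with vertices $g$, $\{g,gs\}$ and $gH_c$, and with a triangle on these three vertices whenever $g\in\Gamma$ and $s\in c\in\cB$. Give every triangle the same Euclidean shape, with angles $\frac\pi6$, $\frac\pi2$ and $\frac\pi3$ at these vertices, respectively. Then $\Sigma$ is a CAT(0) space, and:
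\begin{enumerate}
\item the link of $g$ is $I$, with edges of length $\frac\pi6$;
\item the link of $gH_c$ is the complete graph on the set $gH_c$, with edges of length $\frac{2\pi}3$;
\item the two edges from $g$ to $\{g,gs\}$ to $gs$ form a geodesic.
\end{enumerate}
\end{lem}
\begin{proof}
The groups $\{1\}\subset\{1,s\}\subset H_c$ form a simple complex of groups with direct limit $\Gamma$. The geometric realization of the underlying poset is the cone over $I$, which is simply connected. We give its triangles the stated shape. The links in the local developments are the following.
\begin{itemize}
\item At the cone point, the link is $I$. Its edges have length $\frac\pi6$, and its cycles have at least $12$ edges.
\item At $s$, it is the complete bipartite graph between $\{1,s\}$ and the set of blocks containing $s$. Its edges have length $\frac\pi2$, and its cycles have at least $4$ edges.
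\item At $c$, it is the barycentric subdivision of the complete graph on $H_c$. Its edges have length $\frac\pi3$, and its cycles have at least $6$ edges.
\end{itemize}
By the developability theorem, each $H_c$ embeds in $\Gamma$, and the development is a CAT(0) space with these links. The path in (3) makes the angle $\pi$ at its midpoint. It is therefore a local geodesic, and hence a geodesic. Distinct points $s$ give geodesics from $1$ with distinct initial directions. Since geodesics between two points are unique, distinct points of $S$ have distinct images in $\Gamma$. Consequently, the development is the complex $\Sigma$.
\end{proof}

We will use two further facts from \cite{BH}. The angle between two geodesics issuing from a vertex of $\Sigma$ is the minimum of $\pi$ and the distance between their directions in the link. Also, every angle of a geodesic triangle in $\Sigma$ is at most the corresponding angle of its Euclidean comparison triangle.

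\section{The groups $\Gamma_\kappa$}\label{sec:group}
This section is devoted to the following result.

\begin{thm}\label{thm:group}
Let $p,q\in[1,2)$. There is a finitely generated group $\Gamma$ such that $N(L^p(L(\Gamma)),L^q(L(\Gamma)))\neq0$.
\end{thm}

The group will belong to a family $\Gamma_\kappa$ of groups of block systems. The bilinear form that detects our tensor comes from a local-to-global principle for Fourier multipliers.

\begin{prp}\label{prp:local}
Let $\Gamma$ be the group of a block system $(S,\cB)$ of degree at most $\Delta$, and let $p\in[1,2)$. Let $x:\Gamma\to\mathbb{C}$ vanish outside $S$. Suppose that $\|xu\|_{p'}\leq\|u\|_p$ whenever $u$ is supported in one of the subgroups $H_c$. Then
\[
 \|xu\|_{p'}\leq C(\Delta,p)\|u\|_p
\]
for every finitely supported function $u$ on $\Gamma$, where $C(\Delta,p)$ depends only on $\Delta$ and $p$.
\end{prp}

Until this proposition is proved, we fix such a block system. By a \emph{coset} we mean a set $gH_c$ with $g\in\Gamma$ and $c\in\cB$. Given a map $\sigma:\Gamma\to S$, we say that $g$ \emph{marks} the coset $gH_c$ if $\sigma(g)\in c$. Every element of $\Gamma$ then marks at most $\Delta$ cosets.

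\begin{lem}\label{lem:mark}
The map $\sigma$ can be chosen so that:
\begin{enumerate}
\item for all $g\in\Gamma$ and $s\in S$, some coset containing $g$ and $gs$ is marked by $g$ or by $gs$;
\item every coset is marked by all but at most two of its elements.
\end{enumerate}
\end{lem}
\begin{proof}
In this proof, distances in $I$ are measured with edges of length one, so that one unit corresponds to the angle $\frac\pi6$. For $g\neq1$, the geodesic from $g$ to $1$ in $\Sigma$ determines a point $\xi(g)$ of the link $I$ of $g$. Choose a closed edge of $I$ containing $\xi(g)$, and let $\sigma(g)$ be its endpoint in $S$. Choose $\sigma(1)$ arbitrarily.

(1) Since $s^2=1$, we may assume that $g$ is at least as far from $1$ in $\Sigma$ as $gs$ is. Then $g\neq1$. By the law of cosines, the comparison triangle of $(1,g,gs)$ has an angle less than $\frac\pi2$ at $g$. The direction of the geodesic from $g$ to $gs$ is the vertex $s$ of $I$. Hence $s$ is at distance less than $3$ from $\xi(g)$, and at distance less than $4$ from $\sigma(g)$. The latter distance is even, so $s$ and $\sigma(g)$ lie in a common block $c$. The coset $gH_c$ has the required property.

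(2) Let $D$ be a coset of $H_c$, regarded as a vertex of $\Sigma$. The direction of the geodesic from $D$ to $1$ lies on an edge $[g_1,g_2]$ of the complete graph on $D$. Let $g\in D\setminus\{g_1,g_2\}$. The angle at $D$ between the geodesics to $1$ and to $g$ is at least $\frac{2\pi}3$. In particular, $g\neq1$, and the comparison triangle of $(1,D,g)$ has an angle of at least $\frac{2\pi}3$ at $D$. Its angle at $g$ is then strictly less than $\frac\pi3$. (If the triangle is degenerate, this angle is zero.) Hence $c$ is at distance less than $2$ from $\xi(g)$, and at distance less than $3$ from $\sigma(g)$. The latter distance is odd, so $\sigma(g)\in c$.
\end{proof}

For a finitely supported function $y$ on $S$, extended by zero to $\Gamma$, and for $r\in(2,\infty]$, put
\[
 [y]_r=\max\Big\{\|y\|_2,\ \Big(\sum_{c\in\cB}\|y\one_c\|_r^r\Big)^{\frac1r}\Big\},
\]
where the second entry means $\sup_c\|y\one_c\|_\infty$ if $r=\infty$.

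\begin{lem}\label{lem:opnorm}
There is a constant $C_1\geq1$, depending only on $\Delta$, such that $\|y\|_\infty\leq C_1[y]_\infty$ for every finitely supported function $y$ on $S$.
\end{lem}
\begin{proof}
The left and right regular representations are equivalent, so $\|y\|_\infty$ is the norm of the matrix $K(g,h)=y(g^{-1}h)$ on $\ell^2(\Gamma)$. Take $\sigma$ as in Lemma \ref{lem:mark}. For a coset $D$ of $H_c$, let $M_D\subset D$ be the set of elements that mark $D$, and let $K_D$ be the compression of $K$ to $\ell^2(M_D)$. The compression of $K$ to $\ell^2(D)$ has norm $\|y\one_c\|_\infty$, so $\|K_D\|\leq[y]_\infty$. Every element lies in at most $\Delta$ of the sets $M_D$. Hence, for $\zeta,\eta\in\ell^2(\Gamma)$,
\[
 \sum_D|\langle K_D\zeta,\eta\rangle|\leq[y]_\infty\sum_D\|\one_{M_D}\zeta\|_{\ell^2}\|\one_{M_D}\eta\|_{\ell^2}\leq\Delta[y]_\infty\|\zeta\|_{\ell^2}\|\eta\|_{\ell^2}.
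\]
It remains to estimate $R=K-\sum_DK_D$. Its entries are
\[
 R(g,h)=(1-n(g,h))\,y(g^{-1}h),
\]
where $n(g,h)\leq\Delta$ is the number of cosets marked by both $g$ and $h$.

Let $T(g)$ be the union of $\{g\sigma(g)\}$ and the sets $D\setminus M_D$, where $D$ runs over the cosets marked by $g$. By Lemma \ref{lem:mark}(2), we have $|T(g)|\leq2\Delta+1$. We claim that $R(g,h)\neq0$ implies $h\in T(g)$ or $g\in T(h)$. Indeed, in this case $g^{-1}h\in S$ and $n(g,h)\neq1$. If $n(g,h)=0$, the claim follows from Lemma \ref{lem:mark}(1). If $n(g,h)\geq2$, then two distinct blocks contain both $g^{-1}h$ and $\sigma(g)$, so $h=g\sigma(g)$.

Write $R=R_1+R_2$, where $R_1$ consists of the entries with $h\in T(g)$. By the Cauchy--Schwarz inequality in each row,
\[
 \|R_1\zeta\|_{\ell^2}^2\leq(2\Delta+1)\sum_{g,h}|R(g,h)|^2|\zeta(h)|^2\leq(2\Delta+1)\Delta^2\|y\|_2^2\|\zeta\|_{\ell^2}^2.
\]
By the claim, the same estimate holds for the transpose of $R_2$. The lemma follows with $C_1=\Delta+2\Delta\sqrt{2\Delta+1}$.
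\end{proof}

The next lemma is needed only for $p>1$.

\begin{lem}\label{lem:rosenthal}
For $r\in(2,\infty)$, there is a constant $C_2$, depending only on $\Delta$ and $r$, such that $\|y\|_r\leq C_2[y]_r$ for every finitely supported function $y$ on $S$.
\end{lem}
\begin{proof}
Assume that $[y]_r\leq1$, and put $y_c=y\one_c$. Only finitely many $y_c$ are nonzero. Fix $t\geq1$. Let $z_c$ be the function on $H_c$ with Fourier transform $\hat y_c\one_{\{|\hat y_c|>t\}}$, and put
\[
 z=\sum_cz_c\one_c,\qquad m(t)=\sum_c\|z_c\|_1.
\]
Then $m(t)\leq t^{1-r}\sum_c\|y_c\|_r^r\leq1$. Since $z_c\one_c=z_c-z_c(1)\delta_1$, we have $\|z\|_1\leq2m(t)$. Since every point lies in at most $\Delta$ blocks, we also have $\|z\|_2^2\leq\Delta\sum_c\|y_c\|_2^2\leq\Delta^2$. For every block $c$,
\[
 (y-z)\one_c=(y_c-z_c)+z_c(1)\delta_1-\sum_{b\neq c}z_b\one_{b\cap c}.
\]
The first term has operator norm at most $t$. Each set $b\cap c$ has at most one point, and the values of $z_b$ are bounded by $\|z_b\|_1$. Hence $\|(y-z)\one_c\|_\infty\leq t+m(t)\leq2t$. By Lemma \ref{lem:opnorm}, we obtain $\|y-z\|_\infty\leq Ct$, where $C=C_1(\Delta+1)$.

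Let $\mu_y(\theta)$ be the trace of the spectral projection for $(\theta,\infty)$ of the modulus of the operator $\sum_sy(s)\lambda(s)$. Distribution functions satisfy $\mu_y(2\theta)\leq\mu_{y-z}(\theta)+\mu_z(\theta)$ (see \cite{FK}). Thus $\mu_y(2Ct)\leq\mu_z(Ct)\leq2m(t)/t$ for all $t\geq1$. By Fubini's theorem,
\[
 \int_1^\infty t^{r-1}\mu_y(2Ct)\,dt\leq2\int_1^\infty t^{r-2}m(t)\,dt\leq\frac2{r-1}\sum_c\|y_c\|_r^r\leq2.
\]
Since $\mu_y\leq1$, we conclude that $\|y\|_r^r=r(2C)^r\int_0^\infty t^{r-1}\mu_y(2Ct)\,dt\leq(2C)^r(1+2r)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:local}]
Put $r=p'$. By Lemmas \ref{lem:opnorm} and \ref{lem:rosenthal}, there is a constant $C$, depending only on $\Delta$ and $p$, such that $\|y\|_r\leq C[y]_r$ for all finitely supported $y$ on $S$. Let $u$ be finitely supported, with $C\|u\|_p\leq1$. It suffices to bound $[xu]_r$ in terms of $\Delta$.

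By \eqref{eq:holder}, we have $|\sum_su(s)y(s)|\leq[y]_r$. The map $y\mapsto(y,(y\one_c)_c)$ is an isometry for $[\,\cdot\,]_r$ into
\[
 \ell^2(S)\oplus_\infty\Big(\bigoplus_{c\in\cB}L^r(L(H_c))\Big)_{\ell^r},
\]
where we take the $c_0$-sum if $r=\infty$. By the Hahn--Banach theorem, there are $u_0\in\ell^2(S)$ and functions $u_c$ supported in $H_c$ such that
\[
 u=u_0+\sum_cu_c\ \text{ on } S,\qquad \|u_0\|_2\leq1,\qquad \sum_c\|u_c\|_p^p\leq1.
\]
The hypothesis on $x$ gives $\|xu_c\|_2\leq\|xu_c\|_r\leq\|u_c\|_p$. Applied to point masses, it gives $|x|\leq1$. Since $xu_c$ is supported in $c$ and $p\leq2$, it follows that
\[
 \|xu\|_2\leq\|u_0\|_2+\Big(\Delta\sum_c\|xu_c\|_2^2\Big)^{\frac12}\leq1+\sqrt\Delta.
\]

For a block $b$, write
\[
 xu\one_b=xu_0\one_b+xu_b+w_b,\qquad w_b=\sum_{c\neq b}xu_c\one_b.
\]
For each of the three terms, we bound the $\ell^r(\cB)$-norm of the family of its $L^r$-norms. First, $\|xu_0\one_b\|_r\leq\|u_0\one_b\|_p\leq\|u_0\one_b\|_2$. This family has norm at most $\sqrt\Delta$ in $\ell^2(\cB)$, and hence in $\ell^r(\cB)$. Second, $\|xu_b\|_r\leq\|u_b\|_p$. This family has norm at most $1$ in $\ell^p(\cB)$, and hence in $\ell^r(\cB)$.

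For the third term, put $\rho_{bc}=\|xu_c\one_b\|_2$. For $c\neq b$, the function $xu_c\one_b$ is supported in at most one point, and at each point at most $\Delta$ of these functions are nonzero. By the Hausdorff--Young inequality,
\[
 \|w_b\|_r\leq\|w_b\|_{\ell^p}\leq\Delta\Big(\sum_c\rho_{bc}^p\Big)^{\frac1p}.
\]
For fixed $c$, we have $\|(\rho_{bc})_b\|_{\ell^r}\leq\|(\rho_{bc})_b\|_{\ell^2}\leq\sqrt\Delta\,\|xu_c\|_2\leq\sqrt\Delta\,\|u_c\|_p$. The triangle inequality in $\ell^{r/p}(\cB)$ now gives
\[
 \big\|(\|w_b\|_r)_b\big\|_{\ell^r}\leq\Delta\Big(\sum_c\|(\rho_{bc})_b\|_{\ell^r}^p\Big)^{\frac1p}\leq\Delta^{\frac32}.
\]
Altogether, $[xu]_r\leq1+\sqrt\Delta+\Delta^{3/2}$.
\end{proof}

We turn to the construction of the block systems. For a positive rational number $\kappa$ and $n\geq1$, put
\[
 Q_n=4^{\lceil\kappa n\rceil+1},\qquad a_n=\frac{Q_n-1}3,\qquad d=2\cdot4^{5\lceil\kappa\rceil}.
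\]
Then $Q_n\geq16$, $a_n\geq Q_n/4$, and $4^{\kappa n}\leq Q_n\leq16\cdot4^{\kappa n}$. The next lemma uses the usual greedy construction of graphs of large girth.

\begin{lem}\label{lem:system}
There are a set $S=\bigsqcup_{n\geq1}S_n$ and a family $\cB=\bigsqcup_{n\geq1}\cB_n$ of subsets of $S$, with all $S_n$ and $\cB_n$ finite, such that:
\begin{enumerate}
\item the incidence graph has no isolated vertex and no cycle of length less than $12$;
\item every $c\in\cB_n$ consists of $a_n$ points of $S_n$ and $2a_n$ points of $S_{n+1}$;
\item every point of $S_{n+1}$ lies in exactly one member of $\cB_n$;
\item every $s\in S_n$ lies in a number $\nu(s)\leq d$ of members of $\cB_n$;
\item the sets $U_n=\{s\in S_n\mid\nu(s)<d\}$ satisfy $\sum_{n\geq1}d^{1-n}|U_n|<|S_1|$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $P=16^5d(d+1)^4$, and start with a set $S_1$ of $2P+1$ points. Suppose that $S_1,\dots,S_n$ and $\cB_1,\dots,\cB_{n-1}$ have been constructed. Starting with empty $\cB_n$ and $S_{n+1}$, repeat the following step as long as possible. Choose $a_n$ points of $S_n$ that lie in fewer than $d$ members of $\cB_n$ and have mutual distances at least $10$ in the current incidence graph. Add $2a_n$ new points to $S_{n+1}$, and add the set of these $3a_n$ points to $\cB_n$.

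A cycle created by this step passes through the new set and two of the old points in it, so it has length at least $12$. The process stops because $S_n$ is finite. When it stops, a maximal subset of $U_n$ with mutual distances at least $10$ has fewer than $a_n$ elements, and every point of $U_n$ is within distance $8$ of it. At this stage, at most $(d+1)Q_n$ points lie within distance $2$ of any given point. Hence
\[
 |U_n|\leq a_n\big((d+1)Q_n\big)^4\leq(d+1)^4Q_n^5\leq16^5(d+1)^4\Big(\frac d2\Big)^n.
\]
It follows that $\sum_nd^{1-n}|U_n|\leq P$. Finally, delete the points of $S_1$ that lie in no member of $\cB_1$. There are at most $|U_1|\leq P$ of them, so more than $P$ points remain in $S_1$.
\end{proof}

For $c\in\cB_n$, identify $H_c=c\sqcup\{1\}$ with the additive group of the field with $Q_n$ elements, in such a way that the identity $1$ corresponds to zero and $c\cap S_n$ corresponds to the set of nonzero cubes. This gives a block system of degree at most $d+1$. We denote its group by $\Gamma_\kappa$. By Lemma \ref{lem:gauss}(3), the set $S_{n+1}$ lies in the subgroup generated by $S_n$. Hence $\Gamma_\kappa$ is generated by the finite set $S_1$.

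\begin{proof}[Proof of Theorem \ref{thm:group}]
We may assume that $p\leq q$. Put $\alpha=\frac1p-\frac12$ and $\beta=\frac1q-\frac12$. Both numbers are positive, so there is a rational number $\kappa$ with
\begin{equation}\label{eq:kappa}
 2\kappa\alpha\leq1<2\kappa(\alpha+\beta).
\end{equation}
For $p=q=1$, one can take $\kappa=1$. Let $\Gamma=\Gamma_\kappa$, $E=L^p(L(\Gamma))$ and $F=L^q(L(\Gamma))$.

We first define the bilinear form. Let $x$ equal $(-\frac12)^n$ on $S_n$ and vanish outside $S$. For $c\in\cB_n$, the restriction of $x$ to $H_c$ is $(-\frac12)^n$ times the function $f$ of Lemma \ref{lem:gauss}. Hence
\begin{equation}\label{eq:mean}
 \sum_{s\in c}x(s)=0,
\end{equation}
and by \eqref{eq:kappa}, every $u$ supported in $H_c$ satisfies
\[
 \|xu\|_{p'}\leq2^{-n}Q_n^\alpha\|u\|_p\leq4\|u\|_p.
\]
For finitely supported $u$ and $v$, put $X(u,v)=\sum_{s\in S}x(s)u(s)v(s)$. By \eqref{eq:holder} and Proposition \ref{prp:local},
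\[
 |X(u,v)|\leq\|xu\|_{p'}\|v\|_p\leq4C(d+1,p)\|u\|_p\|v\|_q.
\]
Thus $X$ extends to a bounded functional on $E\pt F$.

Next, we define the tensor. For a block $c$, let $\omega_c=\sum_{s\in c}\delta_s\otimes\delta_s$. By Lemma \ref{lem:diagonal}, we have $\|\omega_c\|\leq2Q_n^{1-\alpha-\beta}$ in $E\pt F$ for $c\in\cB_n$. Counting incidences gives $a_n|\cB_n|\leq d|S_n|$ and $|S_{n+1}|=2a_n|\cB_n|$, so that $2a_n|\cB_n|\leq(2d)^n|S_1|$. Therefore,
\[
 \sum_{n\geq1}d^{-n}\sum_{c\in\cB_n}\|\omega_c\|\leq4|S_1|\sum_{n\geq1}2^nQ_n^{-\alpha-\beta}\leq4|S_1|\sum_{n\geq1}2^{n(1-2\kappa(\alpha+\beta))},
\]
which is finite by \eqref{eq:kappa}. Hence the series
\[
 \omega'=\sum_{n\geq1}(-d)^{-n}\sum_{c\in\cB_n}\omega_c
\]
converges absolutely in $E\pt F$. By \eqref{eq:mean}, we have $X(\omega_c)=0$ for every $c$, so $X(\omega')=0$.

Let $\varepsilon_g$ denote evaluation at $g\in\Gamma$. The number $(\varepsilon_g\otimes\varepsilon_h)(\omega')$ vanishes unless $g=h\in S$. For $s\in S_n$, put
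\[
 e(s)=(-d)^{1-n}+\nu(s)(-d)^{-n}=(-d)^{1-n}\Big(1-\frac{\nu(s)}d\Big).
\]
By Lemma \ref{lem:system}(3) and (4), the number $(\varepsilon_s\otimes\varepsilon_s)(\omega')$ equals $e(s)$ if $n\geq2$, and it equals $e(s)-1$ if $n=1$. The function $e$ vanishes outside the sets $U_n$, and Lemma \ref{lem:system}(5) gives $\sum_s|e(s)|<|S_1|$. We can therefore define
\[
 \omega=\omega'+\sum_{s\in S_1}\delta_s\otimes\delta_s-\sum_{s\in S}e(s)\,\delta_s\otimes\delta_s\in E\pt F.
\]
By construction, $(\varepsilon_g\otimes\varepsilon_h)(\omega)=0$ for all $g,h\in\Gamma$. Hence $\omega\in N(E,F)$ by Lemma \ref{lem:tensor}(1). On the other hand, $x=-\frac12$ on $S_1$ and $|x|\leq\frac12$ everywhere, so
\[
 |X(\omega)|=\Big|\sum_{s\in S_1}x(s)-\sum_{s\in S}e(s)x(s)\Big|\geq\frac12\Big(|S_1|-\sum_{s\in S}|e(s)|\Big)>0.
\]
Thus $\omega\neq0$.
\end{proof}

\section{Tensor products with a nonzero radical}\label{sec:general}
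By Lemma \ref{lem:tensor}(2) and Section \ref{sec:lp}, the conclusion of Theorem \ref{thm:group} passes from $\Gamma$ to every discrete group containing it. This lets us treat all exponents with one group.

\begin{thm}\label{thm:fp}
There is a finitely presented group $G$ such that $L(G)$ is a $\mathrm{II}_1$ factor and $N(L^p(L(G)),L^q(L(G)))\neq0$ for all $p,q\in[1,2)$.
\end{thm}
\begin{proof}
Every choice in the construction of $\Gamma_\kappa$ is made from an explicitly given finite set. Taking the first possibility each time, we obtain an algorithm that enumerates a presentation of $\Gamma_\kappa$, uniformly in $\kappa$. The free product of the groups $\Gamma_\kappa$, over all positive rational $\kappa$, thus has a recursively enumerable presentation on countably many generators. By the embedding theorems of \cite{HNN} and \cite{Hig}, every such group embeds in a finitely presented group $G_0$. The group $G=G_0*\mathbb{Z}$ is finitely presented, all its nontrivial conjugacy classes are infinite, and it contains every $\Gamma_\kappa$.
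\end{proof}

For equal exponents, this determines exactly when injectivity is automatic.

\begin{thm}
Let $p\in[1,\infty]$. Then $N(L^p(M),L^p(M))=0$ for every von Neumann algebra $M$ with a faithful normal tracial state if and only if $p\geq2$.
\end{thm}
\begin{proof}
For $p<2$, Theorem \ref{thm:fp} gives a counterexample. For $2\leq p<\infty$, the space $L^p(M)$ has type $2$ and its dual has cotype $2$ \cite[Section 5]{PX}. By Kwapie\'n's theorem \cite{Kwa}, every bounded operator from a space of type $2$ to a space of cotype $2$ factors through a Hilbert space, so Lemma \ref{lem:tensor}(3) applies. The case $p=\infty$ is Haagerup's theorem \cite{Haa85}.
\end{proof}

We do not treat the mixed range $p<2<q$. The case $p=q=1$ answers the question on Fourier algebras.

\begin{thm}\label{thm:main}
There is a finitely presented group $G$ such that $A(G)\pt A(G)$ is not semisimple. In fact, this algebra contains a nonzero element whose product with every element is zero.
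\end{thm}
\begin{proof}
Let $G$ be as in Theorem \ref{thm:fp}, and let $\omega$ be a nonzero element of $N(A(G),A(G))$. For $g,h\in G$, we have
\[
 \omega\cdot(\delta_g\otimes\delta_h)=(\varepsilon_g\otimes\varepsilon_h)(\omega)\,\delta_g\otimes\delta_h=0.
\]
The tensors $\delta_g\otimes\delta_h$ span a dense subspace, so $\omega$ annihilates the whole algebra. In particular, $\omega^2=0$, and $\omega$ lies in the radical.
\end{proof}

For Fourier--Stieltjes algebras, the same phenomenon already occurs for the free group $F_2$ on two generators.

\begin{thm}
The Banach algebra $B(F_2)\pt B(F_2)$ is not semisimple.
\end{thm}
\begin{proof}
By \cite{HNN}, the group $G$ of Theorem \ref{thm:fp} embeds in a quotient $G'$ of $F_2$, and then $N(A(G'),A(G'))\neq0$. The regular representation of $G'$ induces a normal surjective $*$-homomorphism $C^*(F_2)^{**}\to L(G')$. Thus $L(G')$ is isomorphic to a direct summand of $C^*(F_2)^{**}$, and its predual $A(G')$ is isometric to a complemented subspace of $B(F_2)=C^*(F_2)^*$. By Lemma \ref{lem:tensor}(2), the space $N(B(F_2),B(F_2))$ is nonzero. By \cite{Tom}, this space is the radical of $B(F_2)\pt B(F_2)$.
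\end{proof}

\end{document}
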